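\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\PP}{\mathbb P}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fm}{\mathfrak m}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\git}{/\!\!/}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Sign}{Sign}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\IC}{IC}
\DeclareMathOperator{\RR}{RR}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}
\newtheorem{Def}{Definition}
\newtheorem{prop}{Proposition}
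\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}

\begin{document}

\title[The Signature of Singular Symplectic Quotients]
{A Fixed Point Formula for the Signature of Singular Symplectic Quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find a recursive formula for the intersection cohomology signature of
the symplectic quotients of a compact Hamiltonian $G$-manifold. It holds
for every compact Lie group $G$ and at every level of the moment map.
Metzler's formulas cover regular quotients by tori and singular quotients
by circles. The input is fixed point data for the subtori of $G$, and the
same recursion computes the intersection Betti numbers. We also prove the
conjecture of Kiem and Woolf that the Kirwan map to the intersection
cohomology of a singular symplectic quotient is surjective.
\end{abstract}

\maketitle

\section{Introduction}

Many invariants of a regular symplectic quotient can be read off from the
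fixed points of the action. A singular quotient is stratified by
symplectic manifolds \cite{SL}, so its middle perversity intersection
cohomology satisfies Poincar\'e duality and it has a signature. The
purpose of this paper is to compute that signature from fixed points, with
no condition on the group or on the singularities.

Let $G$ be a compact Lie group, and identify $\g^*$ with $\g$ by an
invariant inner product. Let $M$ be a Hamiltonian $G$-manifold with moment
map $\mu:M\to\g$, and put
\[
  Z=\mu^{-1}(0),\qquad X=Z/G .
\]
We always assume that $Z$ is compact. The quotient at any other level is
the quotient at $0$ of the product of $M$ with a coadjoint orbit, so it is
enough to study $X$. Neither $G$ nor $M$ need be connected, but we do take
$M$ to be a manifold rather than an orbifold.

Metzler \cite{Met} computed $\Sign(X)$ by a recursive wall-crossing formula
when $G$ is a torus and $0$ is a regular value. For the circle he also
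treated singular values, using the small resolution of Lerman and Tolman
\cite{LT}. That resolution is special to the circle, and we know of no
fixed point formula for the signature of general singular quotients by
larger groups. For intersection Betti numbers there is Kirwan's algorithm
\cite{K86}, which follows a sequence of blow-ups and has a symplectic
version \cite{MS,KW2}.

In Section \ref{sec:data} we state our main result, Theorem
\ref{thm:main}. It is a single identity, valid for the Poincar\'e
polynomial and for a $\chi_y$-genus whose value at $y=1$ is the signature.
Its coefficients are the Hilbert series of explicit modules generated by
products of weights.

In Section \ref{sec:poincare} we decompose the equivariant cohomology of
$Z$ into intersection cohomology groups of quotients of fixed point sets.
The shape of this decomposition, and the push-forward maps (``Hall
induction'') that produce it, come from the cohomological integrality
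theorems of algebraic geometry \cite{MR,Hen,BDIKP,HK}. Those theorems
assume that the weights are symmetric, or almost symmetric, about the
origin. We need neither this assumption nor a complex structure. One
consequence is the surjectivity of the Kirwan map onto $I\!H^*(X)$. Kiem
and Woolf \cite{KW1} conjectured this and proved it for circle actions and
almost-balanced actions; Woolf \cite{W} proved the projective case.

In Section \ref{sec:signature} we turn to the signature. We define the
$\chi_y$-genus through the localized index of Paradan and Vergne \cite{PV}.
To compare it with the signature we cut $X$ into fiber bundles, following
the desingularization of Meinrenken and Sjamaar \cite{MS}. As in
\cite{Met}, the bundles are handled by the method of Chern, Hirzebruch and
Serre. In Section \ref{sec:recursion} we finish the proof and work out
special cases. For tori only the signatures of the fixed components enter
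the formula. An example shows that for nonabelian groups these do not
suffice.

\section{Fixed Point Data}\label{sec:data}

\subsection{The Quotient}

Let $z\in Z$ have stabilizer $H$. Write the symplectic slice at $z$ as a
sum of unitary representations $V_0\oplus V$, where $V_0$ is the $H$-fixed
part. Let $Z_V$ be the zero set of the quadratic moment map of $V$. By
\cite{SL}, near the orbit of $z$ we have
\begin{equation}\label{eq:normal}
  Z\cong G\times_H(V_0\times Z_V),\qquad X\cong V_0\times (V\git H_\C).
\end{equation}
The \textit{strata} of $X$ are the connected components of the orbit
types. The one through $[z]$ is locally $V_0\times\{0\}$. Each component of
$X$ contains exactly one open stratum, which is dense in it.

Let $\rho$ be a finite-dimensional complex representation of $\pi_0(G)$.
On each stratum it defines a local system with stalk $\rho^{H}$.

\begin{Def}
Let $\IC(M,G;\rho)$ be the sum of the intersection complexes of these
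local systems over the open strata with finite stabilizers, the local
systems being placed in degree $0$. Let $I_P(M,G;\rho)\in\Z[t]$ be the
Poincar\'e polynomial of its hypercohomology.
\end{Def}

Thus $I_P(M,G;1)$ is the intersection Poincar\'e polynomial $I\!P(X)$ if
points with finite stabilizer are dense in $Z$, and is $0$ if there are
none. We put $q=t^2$. Any additive function of $\rho$ is extended to graded
virtual representations $\sum q^k\rho_k$ by linearity in $q$. On complexes,
$q^k$ means the shift $[-2k]$.

\subsection{Weight Data}

A \textit{pair} $(A,F)$ consists of a torus $A\subset G$, possibly trivial,
and a component $F$ of $M^A$. The projection of $\mu|_F$ to $\fa$ is a
constant $\beta_F\in\fa$. Let $N_F\subset G$ be the subgroup which
normalizes $A$ and preserves $F$. Its identity component $L_F$ is the
centralizer of $A$ in $G^0$. Put
\[
  G_F=N_F/A,\qquad W_F=N_F/L_F=\pi_0(G_F).
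\]
Then $F$ is a Hamiltonian $G_F$-manifold with moment map $\mu-\beta_F$.
Denote its zero set by $Z_F$ and its quotient by $X_F$. If $M$ is compact,
$Z_F$ is connected or empty. In general we count each component of $Z_F$ as
a separate pair, and shrink $F$ to a neighborhood of it.

Call the pair \textit{active} if some $z\in Z_F$ has finite stabilizer in
$G_F$, that is, if $A$ is a maximal torus of some $G_z$ with $z\in Z_F$.
Such points are then dense in $Z_F$. Up to conjugacy there are finitely
many active pairs with $\beta_F=0$, and finitely many in all if $M$ is
compact.

For $x\in F$ and $0\neq\alpha\in\fa^*$, let $m_\alpha\in\Z$ be the
multiplicity of the weight $\alpha$ in the virtual representation
$T_xM-\g_\C$ of $A$. Our sign convention is that a line of weight $\alpha$
has moment map $\frac12|v|^2\alpha$. Call $\lambda\in\fa$ \textit{generic}
if no nonzero weight of $T_xM$ or of $\g_\C$ vanishes on it.

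\begin{Def}
The \textbf{weight module} $J_F$ is the $\C[\fa]$-module generated by the
rational functions
\[
  e_\lambda=\prod_{\alpha(\lambda)<0}\alpha^{m_\alpha},
\]
where $\lambda$ runs over the generic elements of a sufficiently small
neighborhood of $\beta_F$. For $A=1$ we put $J_F=\C$.
\end{Def}

This is a representation of $W_F$, graded by degree. If $\beta_F=0$, all
the $e_\lambda$ occur among the generators.

\subsection{The Formula}

Write $\Sym_q=\sum q^k\Sym^k$ and $\Lambda_{-q}=\sum(-q)^k\Lambda^k$, so
that $\Sym_q\cE\otimes\Lambda_{-q}\cE=1$. For compact $M$, choose an
invariant compatible almost complex structure and put
\[
  [M]_P=\sum_k t^kH^k(M;\C),\qquad
  [M]_\chi=\operatorname{index}\bigl(\bar\partial\otimes\Lambda_{-q}T^*M\bigr).
\]
The second is the equivariant $\chi_y$-genus with $y=-q$. Its dimension at
$q=-1$ is $\Sign(M)$. Both have coefficients in the representation ring of
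$\pi_0(G)$, the second by the classical rigidity theorem (see \cite{Li}).
For $*=P$ or $\chi$, put
\[
  \langle M,G;\rho\rangle_*=
  \dim\bigl([M]_*\otimes\Sym_q\g_\C\otimes\rho\bigr)^G .
\]
If $G$ is connected, with basic invariants of degrees $d_i$, then
$\langle M,G;1\rangle_*$ is simply $[M]_*/\prod(1-q^{d_i})$.

\begin{thm}\label{thm:main}
There are polynomials $I_\chi(M,G;\rho)\in\Z[q]$, additive in $\rho$, with
the following properties.
\begin{enumerate}
\item If no point of $Z$ has finite stabilizer, then $I_\chi(M,G;\rho)=0$.
If such points are dense in $Z$, then
\[
  \Sign(X)=I_\chi(M,G;1)\big|_{q=-1}.
\]
\item If $M$ is compact, then for both $*=P$ and $*=\chi$,
\begin{equation}\label{eq:main}
  I_*(M,G;\rho)=\langle M,G;\rho\rangle_*
   -\sum_{(A,F),\ A\ne1} I_*(F,G_F;\rho\otimes J_F),
\end{equation}
where the sum is over conjugacy classes of pairs.
\end{enumerate}
\end{thm}

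Only active pairs contribute. Since $\dim G_F<\dim G$, formula
(\ref{eq:main}) determines all of its terms recursively. If the
stabilizers on $Z$ are all infinite, $\Sign(X)$ is given by one of the
lower terms of the recursion; see Section \ref{subsec:unwind}.

\section{The Poincar\'e Polynomial}\label{sec:poincare}

In this section all pairs have $\beta_F=0$, and cohomology has complex
coefficients. Let $\cC(\rho)$ be the derived direct image of the local
system $\rho$ under $EG\times_GZ\to X$. Its hypercohomology is
$H^*_G(Z;\rho)$, whose Poincar\'e series we denote by $E_P(M,G;\rho)$. If
$A$ is a maximal torus of $H=G_z$, the stalk of $\cC(\rho)$ at $[z]$ is
\begin{equation}\label{eq:stalk}
  H^*_H(\mathrm{pt};\rho)=(\rho\otimes\C[\fa])^{N_H(A)} .
\end{equation}

\subsection{Locally Split Complexes}

Call a bounded below complex on $X$ \textit{locally split} if it is locally
a direct sum of shifted intersection complexes of local systems on strata,
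finitely many in each degree. We use the following form of the
decomposition theorem.

\begin{thm}[Kinjo \cite{Kin}]\label{thm:kinjo}
Let $p:\mathfrak Y\to Y$ be the good moduli space of a smooth complex Artin
stack of finite type with affine diagonal. Then $Rp_*\Q$ is a pure complex
of mixed Hodge modules. In particular it is a direct sum of shifted
intersection complexes.
\end{thm}

This applies to $[V/H^0_\C]\to V\git H^0_\C$. There is an equivariant
deformation retraction of $V$ onto $Z_V$ which preserves the fibers of the
quotient map \cite{Nee}. So by (\ref{eq:normal}), $\cC(\rho)$ is locally
obtained from $Rp_*\C\otimes\rho$ by pushing forward along the quotient by
$\pi_0(H)$ and taking invariants. It is also constructible with respect to
the strata. Hence $\cC(\rho)$ is locally split.

For a stratum $i:S\to X$ and a complex $\cA$, let $\cL_S(\cA)$ be the image
of $\mathcal H^*(i^!\cA)\to\mathcal H^*(i^*\cA)$.

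\begin{lemma}\label{lem:split}
If $\cA$ is locally split, then $\bigoplus_k{}^p\mathcal H^k(\cA)[-k]$ is
naturally isomorphic to the sum over $S$ of the intersection complexes of
the graded local systems $\cL_S(\cA)$. In particular, a morphism of locally
split complexes is invertible if it is invertible on every $\cL_S$.
\end{lemma}

\begin{proof}
There are no nonzero maps between perverse intersection complexes of
different strata. So the local decompositions of ${}^p\mathcal H^k(\cA)$ by
support are natural, and they glue. A map between perverse intersection
complexes of one stratum is determined by its restriction to that stratum.
Finally, $\cL_S$ recovers the local system from an intersection complex of
$S$, and it kills those of other strata by the support and cosupport
conditions.
\end{proof}

Let $[z]\in S$, let $H$ and $V$ be as in (\ref{eq:normal}), and let $A$ be
a maximal torus of $H$. Note that $V^A\subset Z_V$: on $V^A$ the moment map
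takes values in $\h^A=\fa$, and its $\fa$-component vanishes. Call $S$
\textit{relevant} if $V^A=0$. The point $z$ lies in $Z_F$ for a unique
active pair $(A,F)$. The conjugacy class of this pair depends only on $S$,
and we call it the \textit{type} of $S$.

\begin{lemma}\label{lem:upper}
If $S$ is not relevant, then $\cL_S(\cC(\rho))=0$. If $S$ is relevant of
type $(A,F)$, then the stalk of $\cL_S(\cC(\rho))$ at $[z]$ is contained in
$(\rho\otimes J_F)^{N_H(A)}$.
\end{lemma}

\begin{proof}
The stalk is the kernel of
$H_H^*(\mathrm{pt};\rho)\to H^*_H(Z_V\setminus0;\rho)$. Restricting to $A$,
we need only consider a polynomial $f\in\C[\fa]$ which vanishes in
$H_A^*(Z_V\setminus0)$. If $V^A\neq0$, then $Z_V\setminus0$ contains a
fixed point of $A$, so $f=0$.

Suppose $V^A=0$. Let $V^{\lambda>0}$ and $V^{\lambda<0}$ be the sums of the
weight spaces which are positive, respectively negative, on a generic
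$\lambda$. Let $\Delta\in\C[\fa]$ be the Euler class of $\h/\fa$. Since
$T_zM-\g_\C=V_0+V-\h_\C$, we have
$e_\lambda=\pm e(V^{\lambda<0})/\Delta$. So we must show that $f\Delta$
lies in the ideal generated by the Euler classes $e(V^{\lambda<0})$. We may
assume $V\neq0$.

Let $Y\subset V\setminus0$ be the zero set of the moment map of $A$. As in
\cite{Mar}, the remaining components of the moment map of $H$ give an
equivariant map $Y\to\h/\fa$ with zero set $Z_V\setminus0$. Thus $\Delta$
vanishes on the complement of this set, while $f$ vanishes on a
neighborhood of it. Hence $f\Delta=0$ in $H_A^*(Y)$. By \cite{Nee}, $Y$ is
an equivariant deformation retract of the complement
$V\setminus\bigcup_\lambda V^{\lambda>0}$ of the null cone of $A$. This is
the complement in $\PP(V\oplus\C)$ of $\PP(V)$ and the subspaces
$\PP(V^{\lambda>0}\oplus\C)$.

Replace $BA$ by a product of large projective spaces, so that the Borel
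constructions of these projective spaces are smooth projective varieties.
A class on a smooth projective variety which vanishes off a union of
smooth subvarieties is a sum of Gysin images from them
\cite[8.2.8]{Del}. Write $f\Delta$ in this way and restrict to $0\in V$.
The term from $\PP(V)$ disappears, and the term from
$\PP(V^{\lambda>0}\oplus\C)$ becomes a multiple of $e(V^{\lambda<0})$.
\end{proof}

For an active pair let $g:X_F\to X$ be the natural map, and put
\[
  \cB_F=g_*\IC(F,G_F;\rho\otimes J_F).
\]

\begin{lemma}\label{lem:B}
The complex $\cB_F$ is locally split. We have $\cL_S(\cB_F)=0$ unless $S$
is relevant of type $(A,F)$. In that case the stalks of $\cB_F$ and of
$\cL_S(\cB_F)$ at $[z]\in S$, with $z\in Z_F$, both equal
$(\rho\otimes J_F)^{N_H(A)}$.
\end{lemma}

\begin{proof}
The map $g$ is proper. Its fibers are finite, since $L_F$ has finitely many
orbits on $(G/H)^A$. Near any $z\in Z_F$ it is the product of $V_0$ with
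the map $V^A\git N_H(A)_\C\to V\git H_\C$. So $g_*$ carries the
intersection complexes in question to intersection complexes on $g(X_F)$,
constructible with respect to the strata of $X$. It remains to identify
them on a dense open subset.

The points $z\in Z_F$ at which $A$ is a maximal torus of $H=G_z$ are open
and dense. Among them, so are those with $V^A=0$, because a nonzero vector
of $V^A$ gives nearby points of $Z_F$ with strictly smaller stabilizer.
These are exactly the points of $Z_F$ over relevant strata of type $(A,F)$.
At such a point $X_F$ is locally $V_0$, and the stabilizer in $N_F$ is
$N_H(A)$. The fiber of $g$ is a single point, since the maximal tori of $H$
are conjugate. This gives the stated stalks.
\end{proof}

\subsection{The Decomposition}

\begin{thm}\label{thm:decomp}
There is an isomorphism
$\cC(\rho)\cong\IC(M,G;\rho)\oplus\bigoplus\cB_F$, where the sum is over
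conjugacy classes of active pairs with $A\ne1$ and $\beta_F=0$. Summing
over the same classes,
\begin{equation}\label{eq:localP}
  E_P(M,G;\rho)=I_P(M,G;\rho)+\sum I_P(F,G_F;\rho\otimes J_F).
\end{equation}
\end{thm}

\begin{proof}
We use induction on $\dim G$. Fix one of these pairs and write $L,W,J$ for
$L_F,W_F,J_F$. We will construct maps $\pi_F:\cC(\rho)\to\cB_F$ and
$\iota_F:\cB_F\to\cC(\rho)$.

Let $\cC_L$ and $\cC_{L/A}$ be the direct images on $X$ of the constant
sheaves on the Borel constructions of $Z_F$ for $L$ and $L/A$. Let $\cI$ be
the direct image of $\IC(F,L/A;1)$, so that
$\cB_F=(\cI\otimes\rho\otimes J)^W$. By induction there are maps
$\cI\to\cC_{L/A}\to\cI$ which come from the identity on the open stratum of
$Z_F/L$. Since $A$ is central in $L$, orthogonal projection embeds
$\C[\fa]$ in $H^*(BL)$. Cup product then gives a map
$\cC_{L/A}\otimes\C[\fa]\to\cC_L$, which is an isomorphism on stalks and
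hence an isomorphism.

Choose a graded linear projection of $\C[\fa]+J$ onto $J$. Define $\pi_F$
as the composite
\[
 \cC(\rho)\to\cC_L\otimes\rho\cong\cC_{L/A}\otimes\rho\otimes\C[\fa]
 \to\cI\otimes\rho\otimes J\to\cB_F ,
\]
where the first arrow is restriction and the last is averaging over $W$.

For the other direction, a generic $\lambda\in\fa$ splits the normal bundle
of $F$ as $\cN^+\oplus\cN^-$ according to the sign of the weights. Identify
a neighborhood of $Z_F$ in $M$ equivariantly with one in this bundle. The
function $\ip{\mu}{\lambda}$ is positive on small nonzero vectors of
$\cN^+$. So on $Z$, near $Z_F$, the tautological section of the pull-back
of $\cN^-$ vanishes exactly along $Z_F$. Its relative Euler class is a
class $\theta_\lambda\in H_L^*(Z,Z\setminus Z_F)$ which restricts to
$e(\cN^-)$ on $Z_F$.

Orient $G/L$ invariantly, so that its Euler class at the base point is the
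product of the weights of $\g_\C$ which are negative on $\lambda$. Multiply
by $\theta_\lambda$, and then integrate over the fibers $G/L$ of
$EG\times_LZ\to EG\times_GZ$. This defines a morphism
\[
  \gamma_\lambda:\cC_L\otimes\rho\,[-2\deg e_\lambda]\to\cC(\rho).
\]
Choose a homogeneous basis $j_i$ of $J$ and write
$j_i=\sum_\lambda f_{i\lambda}e_\lambda$ with $f_{i\lambda}\in\C[\fa]$
homogeneous. Let $\iota_F$ be the restriction to $\cB_F$ of the map
$(\cI\otimes\rho)\otimes J\to\cC(\rho)$ given by
\[
  u\otimes j_i\mapsto\frac1{|W|}\sum_\lambda\gamma_\lambda(f_{i\lambda}u).
\]

We compute these maps on the stalk at $[z]$, where $z\in Z_F$ lies over a
relevant stratum of type $(A,F)$. The stalk of $\cC_L\otimes\rho$ consists
of the functions $u$ from the finite set $N_Fz/L$ to $\rho\otimes\C[\fa]$.
In terms of (\ref{eq:stalk}), $\gamma_\lambda(u)$ is an $A$-equivariant
integral over $G/L$, and we evaluate it by localization. A fixed coset $nL$
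can contribute only if $n^{-1}z\in Z_F$. In that case $A$ lies in
$n^{-1}Hn$ and commutes with its maximal torus $n^{-1}An\subset L$. Hence
$n^{-1}An=A$, and then $n\in N_F$. These cosets are isolated fixed points,
so
\[
  \gamma_\lambda(u)=\sum_{w\in W}w\cdot\bigl(e_\lambda\,u(w^{-1}z)\bigr).
\]
The stalk of $\cB_F$ consists of the $W$-equivariant functions
$s:N_Fz/L\to\rho\otimes J$, and the formula shows that $\iota_F(s)=s(z)$.
Restriction to $\cC_L\otimes\rho$ recovers the function $s$ from this
class, so $\pi_F\iota_F(s)=s$.

Now let $\cB=\bigoplus\cB_F$, and let $\iota$ and $\pi$ be the sums of
these maps. By Lemma \ref{lem:B}, at most one summand contributes to
$\cL_S(\cB)$ for each $S$. So $\cL_S(\pi\iota)$ is the identity, and
$\pi\iota$ is invertible by Lemma \ref{lem:split}. Thus
$\cC(\rho)\cong\cB\oplus\cC'$ for some $\cC'$.

If $S$ is relevant of type $(A,F)$ with $A\neq1$, the image of
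$\cL_S(\iota)$ has stalk $(\rho\otimes J_F)^{N_H(A)}$. By Lemma
\ref{lem:upper} this is all of $\cL_S(\cC(\rho))$. Hence $\cL_S(\cC')=0$
unless $S$ is relevant with $A=1$, which means that $S$ is open with finite
stabilizers. On such a stratum $\cC'$ is the local system $\rho^H$ in
degree $0$. By Lemma \ref{lem:split}, $\cC'$ has at most one nonzero
perverse cohomology sheaf on each component of $X$, and
$\cC'\cong\IC(M,G;\rho)$.
\end{proof}

\subsection{The Kirwan Map}

Suppose that $G$ and $M$ are connected, that $\mu$ is proper, and that some
point of $Z$ has finite stabilizer. Kiem and Woolf \cite[\S3]{KW1}
construct, with some choices, a morphism $\kappa:\cC(1)\to\IC(M,G;1)$ which
is invertible on the open stratum. Their Kirwan map is the composite
$H_G^*(M)\to H_G^*(Z)\to I\!H^*(X)$.

\begin{cor}\label{cor:KW}
The Kirwan map $H_G^*(M)\to I\!H^*(X)$ is surjective, for every $\kappa$
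which is invertible on the open stratum.\footnote{Kirwan maps with other
targets are studied in \cite{DRS,Hu}. The introduction of \cite{Hu}
describes the Kiem--Woolf map as not surjective in general; the corollary
shows that it is.}
\end{cor}

\begin{proof}
The first map is onto by \cite{K84}. The restriction of $\kappa$ to the
summand $\IC(M,G;1)$ of Theorem \ref{thm:decomp} is an endomorphism of that
complex. It is invertible on the open stratum, hence invertible.
\end{proof}

\section{The Signature}\label{sec:signature}

\subsection{The Localized $\chi_y$-genus}

An equivariant map $\Phi:M\to\g$ defines a vector field
$v_\Phi(x)=\Phi(x)\cdot x$. Let $Y$ be a compact invariant set which is
open and closed in the zero set of $v_\Phi$, and let $\cE$ be an
equivariant bundle. The Dolbeault symbol $c(\xi)$ with coefficients in
$\cE$, pushed off the zero section by $v_\Phi$, is transversally elliptic
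near $Y$. Let $\RR(Y;\cE)^G\in\Z$ be the invariant part of its index, with
the conventions of \cite{PV}. We take $\Phi=\mu$ unless we say otherwise.
We use freely the homotopy, excision, free action, Thom and multiplicative
properties of the index \cite{At}.

Near $Z$, the local normal form shows that $\mu(x)$ is orthogonal to
$\g_x$. So if $\ip{\Phi}{\mu}>0$ off $Z$, then $v_\Phi$ has no zeros near
$Z$ outside $Z$. The maps $\Phi$ with this property form a convex set, and
hence all give the same index near $Z$. In particular $\RR(Z;\cE)^G$ is
defined and does not depend on the inner product.

\begin{Def}
Put $\tau_M=\Lambda_{-q}T^*M\otimes\Sym_q\g_\C$ and
$E_\chi(M,G;\rho)=\RR(Z;\tau_M\otimes\rho)^G$. Define Laurent series
$I_\chi$, by induction on $\dim G$, through
\begin{equation}\label{eq:localchi}
  E_\chi(M,G;\rho)=I_\chi(M,G;\rho)+\sum I_\chi(F,G_F;\rho\otimes J_F),
\end{equation}
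with the same range of summation as in (\ref{eq:localP}).
\end{Def}

We first check that $E_\chi$ obeys the same Morse equalities as $E_P$. The
zero set of $v_\mu$ is the critical set $\mathrm{Cr}$ of $|\mu|^2$. If it
is compact, it is the disjoint union of the sets $G\cdot Z_\beta$, where
$Z_\beta=M^\beta\cap\mu^{-1}(\beta)$ and $\beta$ runs over representatives
of finitely many adjoint orbits. Consider the components of $M^\beta$ which
meet $Z_\beta$. Let $M_{\beta,d}$ be the union of those on which the part
of $TM-\g_\C$ negative on $\beta$ has rank $d$. It is a Hamiltonian
$G_\beta$-manifold with moment map $\mu-\beta$.

\begin{prop}\label{prop:morse}
If $M$ is compact, then for $*=P$ and $*=\chi$,
\begin{equation}\label{eq:morse}
  \langle M,G;\rho\rangle_*=\sum_{\beta,d}q^d\,E_*(M_{\beta,d},G_\beta;\rho).
\end{equation}
If only $\mathrm{Cr}$ is compact, this holds for $*=\chi$ with
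$\RR(\mathrm{Cr};\tau_M\otimes\rho)^G$ on the left.
\end{prop}

\begin{proof}
For $*=P$ and $G$ connected this is Kirwan's theorem
\cite[5.4, 5.8]{K84}. In general, her stratification for $G^0$ can be taken
$G$-invariant, and $G$ preserves the orientations of the normal bundles.
Her short exact sequences are then sequences of $\pi_0(G)$-modules. Tensor
them with $\rho$ and take invariants.

For $*=\chi$ we use a weight argument familiar from proofs that
quantization commutes with reduction \cite{Tel,PV}. The left side is the
sum of the terms $\RR(G\cdot Z_\beta;\tau_M\otimes\rho)^G$. Split the
normal bundle of $M^\beta$ as $\cN^+\oplus\cN^-$ by the sign of the weights
on $\beta$. The localization theorem of \cite{PV}, which allows
disconnected groups, says that
$\RR(G\cdot Z_\beta;\cE)^G=\RR(Z_\beta;\cE\otimes\Theta)^{G_\beta}$. Here
the right side is computed on $M^\beta$, and
\[
 \Theta=(-1)^{\operatorname{rk}\cN^-}\det\cN^-\otimes
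   \Sym\bigl(\cN^-\oplus(\cN^+)^*\bigr)\otimes\Lambda_{-1}(\g/\g_\beta)_\C .
\]
Near $Z_\beta$ the orbit directions $\g/\g_\beta$ form a symplectic
subbundle on which the Hessian of $\ip{\mu}{\beta}$ is negative definite.
So $\cN^-\cong\cN'\oplus\fm$, where $\cN'$ has rank $d$ and
$(\g/\g_\beta)_\C=\fm\oplus\fm^*$. Multiplying out gives
\begin{multline*}
 \tau_M\otimes\Theta=q^d\,\tau_{M^\beta}\otimes\Lambda_{-1/q}\cN'
  \otimes\Lambda_{-q}(\cN^+)^*\\
  \otimes\Sym\bigl(\cN'\oplus(\cN^+)^*\bigr)
  \otimes\Lambda_{-1}\fm\otimes\Sym_q\fm .
\end{multline*}
All the weights of $\cN'$, $(\cN^+)^*$ and $\fm$ are negative on $\beta$.
Since $\beta$ is fixed by $G_\beta$ and acts trivially on $M^\beta$, only
the part of weight zero contributes to the invariant index. That part is
$q^d\tau_{M^\beta}$.
\end{proof}

\subsection{Induction and Regluing}

We need two operations. First, let $f:K\to G$ be a homomorphism of compact
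groups, and let $M'$ be a Hamiltonian $K$-manifold on which $\ker f$ acts
freely. The \textit{induced} Hamiltonian $G$-manifold is
$\Ind M'=(T^*G\times M')\git K$. Its zero set is $G\times_KZ'$.

Second, suppose that a Hamiltonian $G$-manifold contains two disjoint
isomorphic copies of an invariant collar $U=U_0\times(0,1)$ of a properly
embedded hypersurface. To \textit{reglue} is to cut both collars in the
middle and reattach them crosswise.

\begin{prop}\label{prop:invariance}
We have $I_\chi(\Ind M',G;\rho)=I_\chi(M',K;f^*\rho)$. Moreover, $I_\chi$
is additive over disjoint unions and is unchanged by regluing.
\end{prop}

\begin{proof}
Additivity is clear. We first prove the other two statements for $E_\chi$.

Both $G$ and $K$ act freely on $T^*G\times M'$, with reductions $M'$ and
$\Ind M'$. So it is enough to show that $E_\chi$ of a $G\times K$-manifold
is unchanged by a free reduction by $K$. Near its zero set such a manifold
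is $R\times\fk$, and the moment map of $K$ is the projection $\eta$. We may
use $\Phi=(\mu_G|_R,C\eta)$, since $\ip{\Phi}{\mu}>0$ off the zero set when
the constant $C$ is large. Deform to zero the component of the vector field
of $\mu_G|_R$ along the $K$-orbits. The symbol stays transversally
elliptic, and becomes the product of the pull-back of the symbol of $R/K$
with the Bott symbol of $\fk$. Also $\tau$ is the pull-back of
$\tau_{R/K}$, because the tangent bundle is $T(R/K)\oplus\fk_\C$. The Thom
and free action properties now give the claim.

For regluing we use the argument of the relative index theorem \cite{Bun}.
The class of the pushed symbol is represented by the homogeneous symbol
$c\bigl(\psi\,\xi/|\xi|+(1-\psi)v_\mu\bigr)$, where $\psi$ is an invariant
cutoff function equal to $1$ near $Z$. Make all choices agree on the two
collars. Let $D$ and $D'$ be invariant operators of order zero with this
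symbol, before and after regluing, equal to a bundle isomorphism outside a
compact set. Choose a path in $U(2)$ from the identity to the
transposition, parametrized by $(0,1)$ and constant near the ends. Applying
it to sections over the two collars, and the identity elsewhere, gives an
invariant unitary map $\Psi$ between the $L^2$ spaces of the two manifolds.
It intertwines the symbols, so $\Psi D\Psi^{-1}-D'$ is compact. Both
operators are Fredholm on invariant sections, so their indices agree.

We pass to $I_\chi$ using (\ref{eq:localchi}) and induction on the largest
dimension of a stabilizer on $Z$. The map $f$ identifies the stabilizers
and slices of $Z'$ with those of $G\times_KZ'$. So it gives a bijection
between conjugacy classes of active pairs and identifies the weight
modules. For corresponding pairs, $F$ is induced from $F'$ along
$K_{F'}\to G_F$ near its zero set. Thus the sums in (\ref{eq:localchi})
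agree term by term.

In particular, inducing from open subgroups, we may combine into one term
all the active $F$ with a given $A$ and given multiplicities $m_\alpha$.
Whether a point of $Z^A$ lies on such an $F$ is a local question. So the
unions of these $F$ before and after regluing are themselves related by
regluing, and the sums agree again.
\end{proof}

\subsection{Fiber Bundles}

Let $H$ be a closed connected normal subgroup of a compact group $K$, and
write $\fk=\h\oplus\h^\perp$. Let $K/H$ act locally freely on a compact
manifold $P$. A \textit{base} is a Hamiltonian $K/H$-manifold
$B=P\times D$, where $D$ is a ball about $0$ in $\h^\perp$ and the moment
map is the projection $\eta$ to $D$. The group $\Gamma=\pi_0(K)$ acts on
the symplectic orbifold $O=P/K^0$. Let $[O]_\chi\in R(\Gamma)[q]$ be its
equivariant $\chi_y$-genus. By \cite[\S8.1]{PV}, it is the
$K^0$-invariant part of the localized index of $B$ with coefficients in
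$\tau_B=\Lambda_{-q}T^*B\otimes\Sym_q\h^\perp_\C$.

A \textit{fiber} is a compact K\"ahler Hamiltonian $K$-manifold $Q$, with
moment map $\mu^\h+\mu^\perp$, satisfying two conditions. First,
$\mu^\perp(Q)\subset D$. Second, $Q$ and the fixed sets of all tori in $K$
have only cohomology of type $(k,k)$.

Choose a closed subgroup $K'\subset K$ with identity component $H$ which
meets every component of $K$. One exists because some finite subgroup of
$K$ meets every component.

\begin{prop}\label{prop:product}
For a base $B$ and a fiber $Q$,
\[
  I_\chi(B\times Q,K;\rho)=I_P(Q,K';\rho\otimes[O]_\chi).
\]
\end{prop}

\begin{proof}
A point $(p,\eta,x)$ of $B\times Q$ is critical exactly when
$\eta=-\mu^\perp(x)$ and $x$ is critical for $|\mu^\h|^2$. So $\mathrm{Cr}$
is compact, and every $\beta$ lies in $\h$. Deform $\Phi$ to $\eta$ through
$\eta+s(\mu^\h+\mu^\perp)$; the zeros of $v_\Phi$ stay in a compact set.
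Then scale the $Q$-component of $v_\eta$ to zero. The inner product of the
deformed field with $v_\eta$ stays positive for $\eta\neq0$, so the symbol
stays transversally elliptic. It ends as the product of the symbol of $B$
with the elliptic symbol of $Q$.

By Hodge theory $[Q]_\chi=[Q]_P$. The group $K^0$ acts trivially on this
and on $(\Sym_q\h_\C)^H$. Multiplicativity therefore gives
\[
  \RR(\mathrm{Cr};\tau\otimes\rho)^K
   =\langle Q,K';\rho\otimes[O]_\chi\rangle_P .
\]

We have $K=K'C$, where $C$ is the identity component of the centralizer of
$H$. The group $C$ fixes each $\beta\in\h$ and each pair $(A,F)$ of $Q$
with $A\subset H$. So conjugacy under $K$ and under $K'$ are the same for
these objects. Their stabilizers in $K$ and $K'$ again satisfy our
hypotheses, with the same orbifold $O$.

Thus the sums (\ref{eq:morse}) for $(B\times Q,K)$ and $(Q,K')$ have the
same index set. We deduce
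\[
  E_\chi(B\times Q,K;\rho)=E_P(Q,K';\rho\otimes[O]_\chi)
\]
by induction on $\dim Q$. Indeed, we may discard the components of $Q$ on
which $\mu^\h$ has no zero, and then each $Q_{\beta,d}$ with $\beta\ne0$
has smaller dimension.

Finally, the active pairs of $B\times Q$ are the $(A,B\times F)$ with
$(A,F)$ active for $Q$, after combining the components of $B$. The weight
modules agree. Now compare (\ref{eq:localP}) with (\ref{eq:localchi}) and
use induction on $\dim H$.
\end{proof}

The fibers we need are symplectic cuts \cite{Ler} of a unitary
representation $V$ of $K$ by the scalar circle:
\[
  Q_1=V_{|v|^2\le2\epsilon},\qquad Q_2=V_{\epsilon\le|v|^2\le2\epsilon}.
\]
These are $\PP(V\oplus\C)$ and its blow-up at $0$. (If $V=0$, they are a
point and the empty set.) They are toric under any maximal torus of $U(V)$,
so they are fibers when $\epsilon$ is small. Up to scale, their moment maps
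come from ample linearized line bundles.

\begin{lemma}\label{lem:CHS}
Let $Q=Q_1$ or $Q_2$, and suppose that points with finite stabilizer are
dense in the zero set of $B\times Q$. Then the signature of its quotient is
$I_\chi(B\times Q,K;1)|_{q=-1}$.
\end{lemma}

\begin{proof}
Let $Y=Q\git H_\C$, a projective variety of complex dimension $m$. By
Theorem \ref{thm:kinjo}, the Hodge structure $I\!H^*(Y)$ is a summand of
$H_H^*(Q^{ss})$, which is a quotient of $H^*_H(Q)$ \cite{K84}. So it has
only classes of type $(k,k)$.

Write $I\!H^m(Y;\R)=\sigma_+\oplus\sigma_-$, with $\Gamma$-invariant
summands on which the intersection form is positive, respectively negative,
definite. Both are zero if $m$ is odd. We apply hard Lefschetz and the
Hodge--Riemann relations \cite{Sai}. The primitive part in degree $2k$
occurs once in each of the degrees $2k,2k+2,\dots,2m-2k$. For $m$ even,
its copy in degree $m$ is definite of sign $(-1)^k$. Hence, for either
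parity of $m$,
\begin{equation}\label{eq:hodge}
  \sigma_+-\sigma_-=\sum_k(-1)^kI\!H^{2k}(Y)\quad\text{in }R(\Gamma).
\end{equation}

The quotient of $B\times Q$ is $\tilde X/\Gamma$, where
$\tilde X=(P\times Y)/K^0$ is an orbifold bundle over $O$ with fiber $Y$.
Since $K^0$ is connected, the Leray spectral sequence for
$I\!H^*(\tilde X)$ has $E_2=H^*(O)\otimes I\!H^*(Y)$. It is compatible
with $\Gamma$ and with the intersection pairing, which is the product
pairing on $E_2$. As in \cite{CHS}, the signature of the $\Gamma$-invariant
part is the same on every page and on the abutment.

On $E_2$ only the middle degrees of the two factors contribute. So the
signature is $s(\sigma_+)-s(\sigma_-)$, where $s(\sigma)$ is the signature
of $(H^*(O)\otimes\sigma)^\Gamma$ for a Euclidean representation $\sigma$.
At $q=-1$ the symbol which defines $[O]_\chi$ is that of the signature
operator, so $s(\sigma)=\dim([O]_\chi\otimes\sigma)^\Gamma|_{q=-1}$. The
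lemma now follows from (\ref{eq:hodge}) and Proposition \ref{prop:product}.
\end{proof}

\subsection{Cutting Out the Singularities}

Consider the closed subset of $X$ on which the stabilizers have maximal
dimension. Let $\Sigma\subset Z$ be the preimage of one of its components,
and let $H=G_z^0$ for some $z\in\Sigma$. The following is a form of the
local model used in \cite{MS}.

\begin{lemma}\label{lem:model}
There are a compact group $K$ containing $H$ as a normal subgroup, a
homomorphism $f:K\to G$, a base $B=P\times D$ on which $\ker f$ acts
freely, and a unitary representation $V$ of $K$ with $V^H=0$, such that a
neighborhood of $\Sigma$ in $M$ is isomorphic to a neighborhood of
$G\times_KP$ in $\Ind(B\times V)$.
\end{lemma}

\begin{proof}
By (\ref{eq:normal}), $\Sigma$ is a compact submanifold, and the null
directions of the symplectic form on it are the orbit directions. Give its
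symplectic normal bundle $\mathcal V$ an invariant Hermitian structure. Let
$V=\mathcal V_z$, with its action $\sigma:H\to U(V)$. This is the slice
modulo its $H$-fixed part, so $V^H=0$. Put
\[
 K=\{(n,u)\in N_G(H)\times U(V):
    u\sigma(h)u^{-1}=\sigma(nhn^{-1})\text{ for all }h\in H\},
\]
and let $f(n,u)=n$. Embed $H$ in $K$ as the graph of $\sigma$.

Let $P$ be the manifold of $H$-equivariant unitary isomorphisms
$p:V\to\mathcal V_x$ with $x\in\Sigma^H$. The group $K$ acts on it by
$p\mapsto npu^{-1}$. Then $H$ acts trivially, $K/H$ acts locally freely,
and $\ker f$ acts freely. Since $\Sigma/G$ is connected, we have
$\Sigma=G\times_KP$ and $\mathcal V=G\times_K(P\times V)$.

The symplectic form pulls back to a closed form on $P$ whose null
directions are the $K$-orbits. Its coisotropic thickening is a base $B$. In
$\Ind(B\times V)$, the submanifold $G\times_KP$ has the same two-form,
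moment map and symplectic normal bundle as $\Sigma$ has in $M$. The
equivariant constant rank embedding theorem \cite[\S2]{SL} identifies their
neighborhoods.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
We prove at the same time that $I_\chi$ is a polynomial. We use induction
on the maximal dimension of a stabilizer on $Z$, and then on the number of
sets $\Sigma$. There is nothing to prove if $Z$ is empty.

Take the model of Lemma \ref{lem:model} and a small $\epsilon$, and shrink
$M$ to a small neighborhood of $Z$. Let $M^+$ be the symplectic cut of $M$
which removes $\{|v|^2<\epsilon\}$, and let $M_i=\Ind(B\times Q_i)$. Near
the zero sets, regluing $M\sqcup M_2$ along the collars
$\{\epsilon<|v|^2<2\epsilon\}$ gives $M^+\sqcup M_1$. By Proposition
\ref{prop:invariance},
\begin{equation}\label{eq:cut}
  I_\chi(M)=I_\chi(M^+)+I_\chi(B\times Q_1)-I_\chi(B\times Q_2).
\end{equation}
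The quotients have only even-dimensional strata, and they are reglued along
bicollared hypersurfaces. So their signatures satisfy the same relation, by
Novikov additivity for Witt spaces \cite{Sie}.

Cutting does not change the Lie algebras of stabilizers on the zero set.
Indeed, suppose that $\xi\in\h$ preserves the line through a vector
$v\ne0$ with $\mu^\h(v)=0$. Then $\ip{\mu^\h(v)}{\xi}=0$ forces $\xi v=0$.
Also, the zero set of $\mu^\h$ in $V$ is a cone. So if points with finite
stabilizer are absent from $Z$, or dense in it, the same is true for the
three spaces on the right of (\ref{eq:cut}).

The assertions hold for $B\times Q_i$ by Proposition \ref{prop:product} and
Lemma \ref{lem:CHS}. Since $V^H=0$, passing to $M^+$ removes $\Sigma$ and
creates no new stabilizers of dimension $\dim H$. So they hold for $M^+$ by
induction, and hence for $M$.
\end{proof}

\section{The Recursive Formula}\label{sec:recursion}

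\subsection{The General Case}\label{subsec:unwind}

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
Expand each term of (\ref{eq:morse}) by (\ref{eq:localP}) or
(\ref{eq:localchi}). For $\beta\ne0$ the leading term
$I_*(M_{\beta,d},G_\beta;\rho)$ vanishes, since $\beta$ acts trivially on
$M_{\beta,d}$. For $*=\chi$ this uses part (1).

If $z\in Z_\beta$, then $\beta$ is central in $\g_z$, so it lies in the Lie
algebra of every maximal torus of $G_z$. The pairs which occur for
$M_{\beta,d}$, as $d$ varies, are therefore exactly the active pairs of $M$
with $\beta_F=\beta$. They have $N_F\subset G_\beta$, so the groups $G_F$
are unchanged.

For $\lambda$ near $\beta$, the weights which do not vanish on $\beta$
contribute to $e_\lambda$ the fixed factor
$\prod_{\alpha(\beta)<0}\alpha^{m_\alpha}$. This factor is $W_F$-invariant
of degree $d$. The remaining weights are those of
$TM^\beta-(\g_\beta)_\C$, and $\lambda$ runs through all of their chambers.
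So $J_F$ is $q^d$ times the weight module of $F$ in $M_{\beta,d}$. This
gives (\ref{eq:main}).
\end{proof}

Let $G$ be connected, with maximal torus $T$ and Weyl group $W$. The X-ray
of the $T$-action \cite{Met} lists the components $F_j$ of fixed sets of
subtori, with their weights and moment images. Let $T_j$ be the largest
subtorus fixing $F_j$. Every active pair is conjugate to some $(T_j,F_j)$,
and two of these are conjugate under $G$ only if they are conjugate under
$W$. So (\ref{eq:main}) may be summed over the $W$-orbits of the $F_j$. The
same applies at each later stage, with the stabilizer of $F_j$ in place of
$W$. Iterating, and writing dimensions of invariants as averages of
traces, we obtain:

\begin{cor}\label{cor:closed}
Let $G$ and $M$ be compact and connected, and suppose that some point of
$Z$ has finite stabilizer. There are rational functions $c_{j,w}(q)$,
computed by (\ref{eq:main}) from the roots of $G$ and the weighted X-ray
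with its $W$-action, such that
\begin{align*}
 I\!P(X)&=\sum_j\sum_{w\in W_{F_j}}c_{j,w}(t^2)\,\tr\bigl(w,[F_j]_P\bigr),\\
 \Sign(X)&=\lim_{q\to-1}\sum_j\sum_{w\in W_{F_j}}
        c_{j,w}(q)\,\tr\bigl(w,[F_j]_\chi\bigr).
\end{align*}
\end{cor}

Suppose instead that $Z$ is nonempty and all its stabilizers are infinite.
The open stratum $S$ of $X$ has $Z_V=\{0\}$, so it is relevant. Let $(A,F)$
be its type. By the proof of Lemma \ref{lem:B}, the finite map $X_F\to X$
identifies a dense open subset of $X_F$ with $S$. It therefore preserves
intersection cohomology and its pairing, so
\[
  I\!P(X)=I_P(F,G_F;1),\qquad \Sign(X)=I_\chi(F,G_F;1)\big|_{q=-1}.
\]
The recursion also tells us which pair this is. Every point of $Z$ has
points over $S$ in its slice. So up to conjugacy $(A,F)$ is the unique pair
with $\dim A$ minimal among those with $\beta_F=0$ and
$I_P(F,G_F;1)\neq0$. Thus no level of the moment map is excluded.

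\subsection{Torus Actions}

Let a torus $T$ of rank $d$ act effectively on a compact connected $M$,
with moment map $\phi$. Fix any $a\in\mathfrak t$ and put $\mu=\phi-a$. Let
$a_j$ be the point of the affine span of $\phi(F_j)$ nearest to $a$, and
put $M^j_{a_j}=(F_j\cap\phi^{-1}(a_j))/T$. The pair $(T_j,F_j)$ is active
exactly when $a_j$ lies in the relative interior of $\phi(F_j)$.

The weight module is now an ideal of $\C[\mathfrak t_j]$. It is generated
by the products of the normal weights negative on $\lambda$, for generic
$\lambda$ near $a_j-a$. Its Hilbert series $h_j(q)$ has no pole at $q=-1$,
so we can evaluate (\ref{eq:main}) term by term.

\begin{thm}\label{thm:torus}
For every $a$, summing over the $j$ for which $a_j$ is in the relative
interior of $\phi(F_j)$,
\[
  \frac{\Sign(M)}{2^d}=\sum_j h_j(-1)\Sign(M^j_{a_j}),\qquad
  \frac{[M]_P}{(1-t^2)^d}=\sum_j h_j(t^2)\,I\!P(M^j_{a_j}).
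\]
\end{thm}

If $a$ is interior to $\phi(M)$, the quotient $M_a=\phi^{-1}(a)/T$ appears
with coefficient $1$. If $a$ is on the boundary, we replace $M$ by the
preimage of the smallest face containing $a$.

Recall that $\Sign(M)=\sum(-1)^{b_r}\Sign(F_r)$ and
$[M]_P=\sum t^{2b_r}[F_r]_P$. Here $F_r$ runs over the components of $M^T$,
and $b_r$ counts the weights negative on a fixed generic vector. The same
formulas hold for each $F_j$. So the two recursions of Theorem
\ref{thm:torus} have the same coefficients at $t=i$, and we obtain the
following extension of the results of \cite{Met} to all levels.

\begin{cor}
For every $a$, $\Sign(M_a)$ is a linear combination of the signatures of
the components $F_r$ of $M^T$, with coefficients determined by $a$ and the
weighted X-ray. If $\Sign(F_r)=[F_r]_P(i)$ for all $r$, for instance if the
fixed points are isolated, then $\Sign(M_a)=I\!P(M_a)(i)$.
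\end{cor}

\subsection{Simple Cases}

For a circle, let $f_r$ and $b_r$ be the numbers of positive and negative
weights at $F_r$. Then $(1-q)h_r$ is $q^{f_r}$, $q^{\min(f_r,b_r)}$ or
$q^{b_r}$, according as $\phi(F_r)$ is below, at or above $a$. For interior
$a$, Theorem \ref{thm:torus} becomes
\[
  \Sign(M_a)=\sum_r\frac{(-1)^{b_r}-(-1)^{f_r}}2\,\Sign(F_r),
\]
summed over the $r$ with $\phi(F_r)<a$, or with $\phi(F_r)=a$ and
$b_r\ge f_r$. These are Metzler's formulas for regular and singular values.

\textit{Example.} Let $T^2$ act on $V=\C^6$ with weights $\alpha_1$,
$\alpha_2$ and $\alpha_3=-\alpha_1-\alpha_2$, each taken twice, where
$\alpha_1,\alpha_2$ is a lattice basis. Let $M=\PP(V\oplus\C)$ and $a=0$.
The moment polytope is a triangle, which we take to be equilateral. Its
center $a$ is joined to the vertices by three inner walls, and these walls
are not active. The sides give quotients $\CP^1\times\CP^1$ and the
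vertices give $\CP^1$, all of signature $0$.

At the center the weight module is $(\alpha_1^2,\alpha_2^2,\alpha_3^2)$,
the square of the maximal ideal. So $h(q)=(1-q)^{-2}-1-2q$, and
\[
  \tfrac14=\Sign(M_0)+\tfrac54,\qquad\Sign(M_0)=-1 .
\]
As a check, $M_0$ is a projective cone over $(\CP^1)^3$. Its even
intersection Betti numbers are $1,3,3,3,1$, with alternating sum $-1$. In
contrast, each nonempty regular quotient is a weighted $\CP^2$-bundle over
$\CP^1\times\CP^1$, and has signature $0$.

\textit{Example.} Let $G=SU(2)$, with Weyl reflection $w$. Let $F$ run over
the fixed components of the maximal torus, with $f$ positive and $b$
negative weights. Then (\ref{eq:main}) reads
\begin{multline*}
 I_*(M,G;1)=\frac{[M]_*}{1-q^2}
   -\sum_{\beta_F>0}\frac{q^{b-1}[F]_*}{1-q}\\
   -\frac12\sum_{\beta_F=0}\frac{q^{\min(f,b)-1}[F]_*}{1-q}
   -\frac12\sum_{wF=F}\frac{(-q)^{b-1}\tr(w,[F]_*)}{1+q}.
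\end{multline*}
Take $M=\PP(\C^2\otimes\C^4)\times Y$, where $G$ acts trivially on the
compact symplectic manifold $Y$. The formula gives
$(1+q^2)(1+q+q^2)[Y]_*$, so $\Sign(X)=2\Sign(Y)$. This is correct, since
$X=\mathrm{Gr}(2,4)\times Y$. However, $M$ and both fixed components
$\CP^3\times Y$ have signature $0$ for every $Y$. So the $\chi_y$-genera in
Corollary \ref{cor:closed} cannot be replaced by signatures.

\end{document}
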